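\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,setspace}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ssm}{\smallsetminus}

\title{Consistency across Agents and\\ Equilibrium with Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jagadeesan and Teytelboym showed that bundle consistency ensures the existence of competitive equilibrium with indivisible goods, and that it is necessary when any number of agents can draw preferences from one invariant domain. This paper characterizes existence for a given set of agents, each with her own domain. An agent who demands at most one unit of each good need only be tested on price effects that involve disjoint sets of goods. The resulting condition is strictly weaker than bundle consistency, and it is necessary and sufficient for agent-specific demand types. We also give an exact condition that allows multiunit demand and income effects, and whose necessity requires only closure under small additive perturbations. For a single generic profile of valuations, it requires no domain assumption at all.
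\end{abstract}

\onehalfspacing

\section{Introduction}

When goods are indivisible, there may be no prices that clear the market. The simplest failure involves two goods. One buyer wants both or neither, another wants exactly one, and one unit of each is for sale \citep{henry,kc}. A designer who relies on market-clearing prices needs to know which preferences she can safely admit.

\citet{jt}, henceforth JT, gave a general answer. They pool the price effects of all agents and use them to repackage goods into bundles. Their \emph{bundle consistency} condition asks that no two bundles then be complements in one price effect and substitutes in another. Together with a condition on units of the same good, it ensures that equilibria exist. It is also necessary, provided that all agents share an invariant domain of preferences and that there can be arbitrarily many of them.

That proviso matters. Markets have a given set of participants with different roles, and a preference that is harmless in one producer may be harmful if it is copied to many bidders. Some well-known existence results depend on this distinction and lie outside JT's theorem. Two agents with arbitrary complementarities always have an equilibrium, by the separation theorem of \citet{frank}. So do markets for complementary contracts \citep{ry20,ry25}.

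The aim of this paper is to determine when equilibrium is guaranteed for a given set of agents, each of whom has her own domain of preferences.

Suppose first that agents demand at most one unit of each good. Our starting observation is that two price effects of the \emph{same} agent cannot be used side by side if they involve a common good, since she can buy that good only once. We therefore impose JT's test only on collections to which each agent contributes price effects on disjoint sets of goods. We call this \emph{cross consistency}. We show that it is sufficient for existence, even though an agent's overlapping price effects may interact in complicated ways (Theorem~\ref{thm:binary}). It is also necessary, for every fixed set of agents, whenever domains allow an agent to combine disjoint price effects (Theorem~\ref{thm:necc}). Two examples show what is gained.

\begin{eg}[Three Complementarities, Two Agents]\label{eg:two}
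Suppose that each pair among apples, bananas, and coconuts is complementary for someone. Preferences are then not bundle-consistent, and if the three complementarities belong to three agents, equilibrium can fail to exist \citep{bm}. If there are only two agents, one of them holds two of the complementarities. These involve a common fruit, so the three are never tested together. Preferences are cross-consistent.
\end{eg}

\begin{eg}[Economies of Scope and Nested Packages]\label{eg:scope}
A producer can make one unit of each good and has arbitrary economies of scope. Any number of bidders each want one package, and any two packages are nested or disjoint. The producer's preferences alone can violate bundle consistency, and results for two agents do not apply. Yet preferences are cross-consistent, so equilibria exist, even if bidders experience income effects.
\end{eg}

The existence result extends to multiunit demand, where it strictly generalizes JT's main theorem (Theorem~\ref{thm:multi}).

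For arbitrary domains, a list of price effects does not carry enough information to decide existence. We show that the two-good example is nevertheless the only obstruction, apart from complementarities between units of one good, once its two buyers are replaced by two \emph{joint} moves that keep some other markets in balance. Ruling out such \emph{conflicts} is necessary and sufficient for any set of agents and any domains that are closed under small additive perturbations (Theorem~\ref{thm:exact}). We also give exact conditions for a single profile of preferences (Theorem~\ref{thm:single}). Throughout, existence means existence for all endowments, and our necessity results allow the market to include one seller with additive values.

\paragraph*{Related literature.}
The closest work is JT, whose model, concepts of unit consistency and bundling, and total unimodularity test we use. Their domains coincide with the classes of discrete convexity of \citet{dkm}, and with the totally unimodular demand types of \citet{bk}. \citet{ly} recently characterized unimodular domains of binary valuations by an exchange inequality. The guarantees in these papers rest on one unimodular set of vectors shared by all agents. Our conditions allow even a single agent's price effects to violate unimodularity.

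\citet{bk} and \citet{ty} also studied existence price by price, using lattice indices; see also \citet{dk}. We borrow their device of passing to faces of demand sets with independent directions. An index of one ensures existence, but a larger index is inconclusive, and our results settle such cases (Appendix~\ref{app:dca}). \citet{bm} characterized existence at a given endowment by the absence of a gap in a linear program. Our results identify the patterns of demand that can produce a gap.

Mathematically, we give conditions under which a sum of integrally convex sets is integrally convex. Known sufficient cases include sums of M$^\natural$-convex sets, sums of two L$^\natural$-convex sets \citep{murota}, and the sum of an integrally convex set and a box \citep{mm}. Our reduction to conflicts is an analogue, for polytopes, of the fact that minimal violations of total unimodularity have determinant $\pm2$ (see \citealp{camion}; \citealp[Chapter 19]{sch98}).

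\section{Setting}\label{sec:setting}

We work in JT's model. There are finite sets $I$ of goods and $J$ of agents. Agent $j$ has a nonempty feasible set $X^j\subseteq\{0,1,\ldots,M\}^I$, and she is \emph{binary} if $X^j\subseteq\{0,1\}^I$. Her utility $U^j(x_0,x)$ from money $x_0\in\R$ and goods $x\in X^j$ is continuous and strictly increasing in $x_0$, and tends to $\pm\infty$ with $x_0$. Given endowments $(w^j_0,w^j)\in\R\times X^j$, a \emph{competitive equilibrium} is a price vector $p\in\R^I$ and bundles $x^j$ with $\sum_j x^j=\sum_j w^j$, such that each $x^j$ maximizes $U^j(w_0^j-p\cdot(x-w^j),x)$ over $X^j$.

A \emph{seller} with values $s\in\R^I$ is an additional agent with feasible set $\{0,1\}^I$ and utility $x_0+s\cdot x$. A profile $(U^j)_{j\in J}$ \emph{guarantees equilibrium} if competitive equilibria exist for all endowments, both without a seller and with any seller.

The \emph{Hicksian valuation} $V^j(x;u)$ is minus the amount of money that brings $j$ to utility $u$ when she consumes $x$. Her (Hicksian) \emph{demand} is
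\[
D^j(p;u)=\argmax_{x\in X^j}\{V^j(x;u)-p\cdot x\}.
\]
If utility is quasilinear, $U^j=x_0+V^j(x)$, we call $V^j$ a \emph{valuation} and drop $u$. A \emph{face} of a demand set is the subset on which some linear function $\eta\cdot x$ is minimized. That face equals $D^j(p+t\eta;u)$ for small $t>0$, so faces are the demand sets at nearby prices. Income effects enter our analysis only through the following result.

\begin{fact}[\protect{\citealp[Theorem 1]{bjkt}}]\label{fac:eed}
Fix $\omega\in\sum_j X^j$. Competitive equilibria exist for all endowments with $\sum_j w^j=\omega$ if and only if, for every profile $(u^j)$ of utility levels, there is a price vector $p$ with $\omega\in\sum_j D^j(p;u^j)$.
\end{fact}

Goods $i$ and $k$ are \emph{substitutes} (resp.\ \emph{complements}) for $j$ if, whenever $D^j(p;u)=\{x\}$ and the price of $i$ falls, some newly demanded bundle has at most (resp.\ at least) $x_k$ units of $k$.

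\begin{fact}[JT, Lemma 1]\label{fac:sign}
Goods $i$ and $k$ are substitutes (resp.\ complements) for $j$ if and only if $d_id_k\le0$ (resp.\ $d_id_k\ge0$) for every vector $d$ that is parallel to an edge of some $\Conv D^j(p;u)$.
\end{fact}

Preferences are \emph{unit-consistent} if, when each of the $M$ units of each good is priced as a separate item, any two units of the same good are substitutes. Binary agents are always unit-consistent.

JT call a nonzero vector $\Delta x$ a price effect if $D^j(p;u)=\{x\}$ for some $p$ and $u$, and $x+\Delta x$ is demanded after one price falls. We need bundle consistency only in the following form. A set of vectors is \emph{totally unimodular} if every square submatrix of the matrix with those columns has determinant $0$ or $\pm1$.

\begin{fact}[JT, Proposition 3]\label{fac:jt}
Unit-consistent preferences are bundle-consistent if and only if the set of all agents' price effects that lie in $\{-1,0,1\}^I$ is totally unimodular.
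\end{fact}

\section{Price effects and cross consistency}\label{sec:cross}

In this section and the next, all agents are binary. We keep track of who has each price effect, and of the prices at which it occurs.

\begin{defn}
A \emph{price effect of agent $j$ at $(p,u)$} is a vector $x'-x$, where $\{x,x'\}$ is a two-element face of $D^j(p;u)$.
\end{defn}

At prices arbitrarily close to $p$, the agent is indifferent between exactly $x$ and $x'$, and a small change in one price moves her from one to the other. Up to sign, $x'-x$ is therefore a price effect in JT's sense. It \emph{involves} the goods on which it is nonzero.

\begin{defn}
Fix a price vector $p$ and utility levels $(u^j)$. A \emph{selection} consists of a set $S^j$ of price effects at $(p,u^j)$ for each agent $j$, such that no good is involved in two members of the same set $S^j$.
\end{defn}

Let $S=\bigcup_j S^j$. A \emph{bundling} is a basis of $\R^I$ that consists of members of $S$ and unit vectors $e^i$. Two members of $S$ \emph{disagree} under a bundling if there are two bundles in it whose coefficients have a positive product in one member and a negative product in the other. The two bundles are then complements in the first price effect and substitutes in the second.

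\begin{defn}
Preferences are \emph{cross-consistent} if no selection has two members that disagree under some bundling.
\end{defn}

As in JT, there is an equivalent test by determinants.

\begin{prop}\label{prop:tu}
Preferences are cross-consistent if and only if $\bigcup_j S^j$ is totally unimodular for every selection.
\end{prop}

By Fact~\ref{fac:jt}, bundle consistency implies cross consistency. Vectors in $\{-1,0,1\}^I$ with disjoint supports are always totally unimodular, so cross consistency places no restriction on any one agent in isolation.

\section{When demand is binary}\label{sec:binary}

\begin{thm}\label{thm:binary}
If all agents are binary and preferences are cross-consistent, then the profile guarantees equilibrium.
\end{thm}

The proof clears the markets one at a time. Each new market is cleared by moving along a line between two allocations that clear the earlier ones. The key step is that an agent can travel between any two of her demanded bundles by price effects that involve each good at most once. Only a selection is therefore needed at each stage.

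\medskip\noindent\textbf{Examples~\ref{eg:two} and~\ref{eg:scope} (continued).}
Call a family of sets \emph{laminar} if any two of its members are nested or disjoint. The indicator vectors of the union of two laminar families are totally unimodular \citep[Theorem 41.11]{sch03}. If all goods are complements for an agent, then her price effects are indicator vectors up to sign, so her part of any selection is a laminar family.

In Example~\ref{eg:two}, take $V^1(x)=3x_{\mathsf a}x_{\mathsf b}+3x_{\mathsf b}x_{\mathsf c}$ and $V^2(x)=3x_{\mathsf a}x_{\mathsf c}$. The price effects $(1,1,0)$, $(0,1,1)$, and $(1,0,1)$ have determinant 2, so bundle consistency fails. But each selection is a union of two laminar families. In Example~\ref{eg:scope}, let the producer's cost be submodular, so that all goods are complements for her, and let each bidder's feasible set consist of her package and the empty bundle. The producer supplies one laminar family and the bidders together supply another.\hfill$\blacksquare$

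\subsection{Necessity of cross consistency}

A domain $\cV$ of binary valuations is \emph{shift-invariant} if $V(x)+q\cdot x$ is in $\cV$ whenever $V\in\cV$ and $q\ge0$. This is the first half of JT's invariance condition. The seller takes the place of the second half, which puts the zero valuation in the domain.

Call a set $S$ of vectors with disjoint supports \emph{separable in $\cV$} if some valuation in $\cV$ has a demand set of the form $\{x+\sum_{d\in T}d: T\subseteq S\}$. The agent then decides on each member of $S$ independently. A single price effect is always separable. We call $\cV$ \emph{decomposable} if every set of price effects of its members with disjoint supports is separable.

\begin{thm}\label{thm:necc}
Give each agent $j$ a nonempty shift-invariant domain $\cV^j$ of binary valuations. Suppose that competitive equilibria exist for all endowments, all profiles in $\prod_j\cV^j$, and every seller with nonnegative values. Then $\bigcup_j S^j$ is totally unimodular whenever each $S^j$ is separable in $\cV^j$. In particular, if the domains are decomposable, then every profile is cross-consistent.
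\end{thm}

If at least $|I|$ agents share a domain, we can give each of them one price effect. Theorem~\ref{thm:necc} then says that all price effects of the domain are totally unimodular, which is JT's conclusion.

The binary valuations whose price effects lie in a given set form a \emph{demand type}. Such a domain is shift-invariant. It is also decomposable, since it contains the zero valuation on each cube spanned by price effects with disjoint supports. We obtain a complete answer for these domains.

\begin{cor}\label{cor:types}
For each agent $j$, let $\cD^j\subseteq\{-1,0,1\}^I\ssm\{0\}$ be closed under negation. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every profile of binary utility functions in which each agent $j$'s price effects lie in $\cD^j$ guarantees equilibrium.
\item The set $\bigcup_j S^j$ is totally unimodular whenever each $S^j\subseteq\cD^j$ consists of vectors with disjoint supports.
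\end{enumerate}
\end{cor}

\section{When agents demand several units}\label{sec:multi}

A multiunit agent can use two price effects that share a good, by devoting a different unit to each. We can still limit the test by concentrating on her marginal unit.

Choose for each agent a set $B^j\subseteq I$ of \emph{itemized} goods. A \emph{marginal demand set} at $(p,u)$ is a nonempty set of the form
\[
\{x\in D^j(p;u): x_i\in\{l_i,l_i+1\}\text{ for all }i\in B^j\},\qquad l_i\in\{0,\ldots,M-1\}.
\]
This is what $j$ demands if the first $l_i$ units of each itemized good carry a small discount and the units after the next one carry a small surcharge. A price effect at $(p,u)$ is now the difference between two consecutive points of a marginal demand set along an edge of its convex hull. Under unit consistency, these vectors lie in $\{-1,0,1\}^I$. In a selection, we require only that no good in $B^j$ be involved in two members of $S^j$. Cross consistency is defined as before, and Proposition~\ref{prop:tu} continues to hold.

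\begin{thm}\label{thm:multi}
If preferences are unit-consistent, and cross-consistent for some choice of the sets $B^j$, then the profile guarantees equilibrium.
\end{thm}

With $B^j=\varnothing$ for all $j$, every price effect is, up to sign, one of JT's. By Fact~\ref{fac:jt}, Theorem~\ref{thm:multi} therefore contains JT's existence theorem (their Theorem 3). With $B^j=I$, it contains Theorem~\ref{thm:binary}. In that case the criterion of Corollary~\ref{cor:types} is also exact for the unit-consistent preferences whose price effects lie in the sets $\cD^j$, because these domains include the binary ones.

\section{When domains are arbitrary}\label{sec:exact}

Without decomposability, cross consistency need not be necessary.

\begin{eg}\label{eg:simplex}
There are six goods. Agent 1 consumes nothing or one of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Agent 2 consumes exactly one good from each of $\{2,3\}$, $\{4,5\}$, $\{6,1\}$. Each can have any linear valuation on her feasible set. The price effects $e^1+e^2$, $e^3+e^4$, $e^5+e^6$ of agent 1 and $e^2-e^3$, $e^4-e^5$, $e^6-e^1$ of agent 2 have determinant $\pm2$, so some profiles are not cross-consistent. Yet every profile guarantees equilibrium, because agent 1 cannot use two of her pairs at once.\footnote{In the terms of Appendix~\ref{app:dca}, consider a slice of $X^1\times X^2$. Eliminating agent 2's variables leaves integer bounds on $x^1_t$, $x^1_{t'}$, and $x^1_t+x^1_{t'}$ for her pairs $\{t,t'\}$. These functions take only the values 0 and 1 on $X^1$, so the bounds cut out a face of $\Conv X^1$. Each of agent 2's variables is either free or an integer affine function of $x^1$. Hence all vertices of the slice are integral, and Lemma~\ref{lem:exist} applies.} If she could take any number of them, Theorem~\ref{thm:necc} shows that the guarantee would be lost, although her domain would have no new price effects.
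\end{eg}

An exact condition must therefore record which moves can be made together. For an allocation $z=(z^j)_{j\in J}$, write $y(z)=\sum_j z^j$. A \emph{reallocation} is a list of integer vectors, one for each agent.

\begin{defn}\label{def:conflict}
A profile has a \emph{conflict} if there are prices $p$, utility levels $(u^j)$, faces $F^j$ of $D^j(p;u^j)$, distinct goods $i,k$, a set $R\subseteq I\ssm\{i,k\}$, an allocation $v$, and reallocations $r^+,r^-$ such that:
\begin{enumerate}[label=(\roman*)]
\item both reallocations leave the totals of the goods in $R$ unchanged, while $r^+$ changes the totals of $(i,k)$ by $(1,1)$ and $r^-$ changes them by $(1,-1)$;
\item $v$, $v+r^+$, $v+r^-$, and $v+r^++r^-$ all lie in $\prod_jF^j$; and
\item every $z\in\prod_jF^j$ with $y_R(z)=y_R(v)$ equals $v+\alpha r^++\beta r^-$ for integers $\alpha,\beta$.
\end{enumerate}
\end{defn}

In a conflict, the markets in $R$ are kept in balance and exactly two independent moves remain. One treats $i$ and $k$ as complements and the other treats them as substitutes. Half of each move would absorb one more unit of $i$ alone, but no actual allocation does so. In the three-agent version of Example~\ref{eg:two}, let $R$ consist of bananas. Then $r^+$ gives an apple and a coconut to one agent, while under $r^-$ a second agent takes an apple and a banana and a third gives up a banana and a coconut.

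Call a domain $\cU$ of utility functions \emph{locally invariant} if for each $U\in\cU$ there is $\varepsilon>0$ such that $U(x_0+q\cdot x,x)$ is in $\cU$ for all $q\in[0,\varepsilon]^I$. Every domain that is invariant in JT's sense is locally invariant.

\begin{thm}\label{thm:exact}
\begin{enumerate}[label=(\alph*)]
\item If preferences are unit-consistent and have no conflict, then the profile guarantees equilibrium.
\item Give each agent $j$ a locally invariant domain $\cU^j$. If every profile in $\prod_j\cU^j$ guarantees equilibrium, then every such profile is unit-consistent and has no conflict.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:exact} holds for any number of agents, any feasible sets, and any income effects. Part (b) needs only sellers with nonnegative values if the domains are closed under all shifts $q\ge0$. If in addition $|I|$ agents share a domain, then Proposition~\ref{prop:clear} and Lemma~\ref{lem:cube} show that its edge directions are totally unimodular, as in JT's necessity theorem.

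Finally, we can dispense with domains. The \emph{aggregate valuation} at utility levels $(u^j)$ assigns to each $x\in\sum_jX^j$ the maximum of $\sum_jV^j(x^j;u^j)$ over feasible allocations with total $x$.

\begin{thm}\label{thm:single}
\begin{enumerate}[label=(\alph*)]
\item A profile of utility functions guarantees equilibrium if and only if all of its aggregate valuations are unit-consistent.
\item Fix valuations $(V^j)$. For all $(q^j)\in(\R^I)^J$ outside finitely many hyperplanes, the profile $(V^j(x)+q^j\cdot x)_{j\in J}$ guarantees equilibrium if and only if it is unit-consistent and has no conflict.
\end{enumerate}
\end{thm}

The exceptional set in part (b) cannot be removed, since a coincidence can mask a conflict.\footnote{With two goods, take $V^1=2x_1x_2$ on $\{(0,0),(1,1)\}$, $V^2=0$ on $\{(1,0),(0,1)\}$, and $V^3=x_1+x_2$ on $\{0,1\}^2$. Agents 1 and 2 are both indifferent only at $p=(1,1)$, where they have a conflict. At those prices agent 3 is indifferent among all her bundles, and aggregate demand consists of all twelve integer points of an octagon. Every aggregate demand set is integrally convex, so the profile guarantees equilibrium by Lemma~\ref{lem:exist}.}

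\section{Testing with pairs of goods}\label{sec:test}

Theorem~\ref{thm:multi} yields a test that does not mention bundles. Form a graph on $I$ as follows. Join distinct goods $i$ and $k$ by a \emph{complement edge} of color $j$ if some unit of $i$ and some unit of $k$ fail to be substitutes for $j$. Join them by a \emph{substitute edge} of color $j$ if some such units fail to be complements. A cycle, possibly of length two, is \emph{alternating} if adjacent edges have different colors. It is \emph{odd} if it has an odd number of complement edges.

\begin{prop}\label{prop:cycle}
If preferences are unit-consistent and their graph has no odd alternating cycle, then the profile guarantees equilibrium. Conversely, any colored graph with an odd alternating cycle contains the graph of a profile of increasing valuations on $\{0,1\}^I$ that has no equilibrium when one unit of each good is available. Given the graph, one can test for odd alternating cycles in polynomial time.
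\end{prop}

If the goods can be split into two groups, with substitute edges only within groups and complement edges only across them, then no cycle is odd. This is the pattern of \citet{sy}. If instead all edges are complement edges, and each good is traded by at most one agent from each of two sides, then alternating cycles have even length. This is the structure of the two-sided and brokered markets of \citet{ry25}. Both kinds of existence result thus follow from cross consistency.

\section{Conclusion}

For a given set of agents, consistency is needed only among price effects that can be used together. This weaker requirement characterizes existence for agent-specific demand types with binary demand. For general domains, existence is characterized by unit consistency and the absence of conflicts.

Two limits remain. Our necessity theorems let endowments vary and use a seller, so the results do not subsume guarantees that depend on a particular supply, such as that of \citet{cop}. And for multiunit demand types defined without itemizing goods, our exact condition is the one on conflicts. We do not know whether it can be restated in terms of price effects alone.

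\singlespacing
\appendix
\onehalfspacing

\section{Relationship to discrete convex analysis}\label{app:dca}

An \emph{integer box} is a product of closed intervals, possibly degenerate, with integer endpoints. A finite set $D\subseteq\Z^I$ is \emph{integrally convex} if $(\Conv D)\cap K=\Conv(D\cap K)$ for every integer box $K$ (\citealp{ft}; see \citealp{mt} for a survey). Such a set contains all integer points of its convex hull, and its intersections with integer boxes are integrally convex.

\begin{prop}\label{prop:unit}
A utility function is unit-consistent if and only if all of its demand sets are integrally convex.
\end{prop}

Our proofs use a version of this property for allocations. Let $Z\subseteq\Z^N$ be finite and let $y:\R^N\to\R^I$ be given by an integer matrix. A \emph{slice} of $(Z,y)$ is a set
\[
\{z\in\Conv Z: y_R(z)=w\},\qquad R\subseteq I,\ w\in\Z^R.
\]
We say that $(Z,y)$ \emph{clears} if every vertex of every slice lies in $Z$. We use the following observations.
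\begin{enumerate}[label=(O\arabic*)]
\item If $(Z,y)$ clears and $F$ is a face of $\Conv Z$, then $(Z\cap F,y)$ clears. Indeed, slices of $F$ are faces of slices.
\item If $(Z,y)$ clears, then $y(Z)$ is integrally convex. Indeed, for an integer box $K$, a vertex of $(\Conv Z)\cap y^{-1}(K)$ is a vertex of the slice given by the binding constraints of $K$.
\item If $y$ is injective on $\Conv Z$, then the converse of (O2) holds. In particular, $D$ is integrally convex if and only if $(D,\mathrm{id})$ clears.
\end{enumerate}

\begin{prop}\label{prop:clear}
Let $y(z)=\sum_jz^j$. A profile is unit-consistent and has no conflict if and only if $(\prod_jD^j(p;u^j),y)$ clears for all $p$ and $(u^j)$.
\end{prop}

Clearing is not decided by the lattice indices of \citet{bk}. Suppose that one agent demands $\{0,(1,1,0,1),(0,1,1,1),(1,0,1,1)\}$, and that a seller is indifferent about the fourth good only. The integer vectors parallel to the two demand sets generate a subgroup of index 2 in $\Z^4$. But one binary agent and a seller are always cross-consistent.

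\section{Proofs}\label{app:proofs}

The proofs are arranged so that each uses only earlier ones. The \emph{direction space} of a polytope is the linear span of the differences between its points. A \emph{step} of a finite set is the difference between two consecutive points of the set along an edge of its convex hull.

\subsection{Preliminaries}

The first lemma locates a failure to clear on a line.

\begin{lemma}\label{lem:gap}
If $(Z,y)$ does not clear, then there are a face $F$ of $\Conv Z$, a set $R\subseteq I$, a good $i\notin R$, and points $v,v'\in Z\cap F$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\{z\in F:y_R(z)=y_R(v)\}$ is a segment that contains $v$ and $v'$, and no point of $Z$ lies strictly between $v$ and $v'$; and
\item $y_i(v'-v)=\|y(v'-v)\|_\infty\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a slice with a vertex $z\notin Z$ and with as few constraints as possible. It has at least one constraint, say on good $k$. Dropping it gives a slice $Q$, with constraint set $R$, whose vertices lie in $Z$. So $z$ lies in the relative interior of an edge of $Q$ along which $y_k$ varies. That edge is $\{z'\in F:y_R(z')=y_R(z)\}$ for some face $F$ of $\Conv Z$. Let $v,v'$ be the points of $Z$ on the edge that are nearest to $z$ on either side. The integer $y_k(z)$ lies strictly between $y_k(v)$ and $y_k(v')$, so $\|y(v'-v)\|_\infty\ge2$. Let $i$ attain this norm, and exchange $v$ and $v'$ if necessary.
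\end{proof}

\begin{lemma}\label{lem:exist}
If $\sum_jD^j(p;u^j)$ is integrally convex for all $p$ and $(u^j)$, then the profile guarantees equilibrium.
\end{lemma}

\begin{proof}
Fix utility levels and a feasible total endowment $\omega$. The concave envelope of the aggregate valuation, including the seller if there is one, is polyhedral and so has a supergradient $p$ at $\omega$. Then $\omega\in\Conv Y+\Conv C$, where $Y=\sum_jD^j(p;u^j)$ and $C$ is the seller's demand set, or $\{0\}$ if there is no seller. The set $C$ consists of all integer points of an integer box. Thus $\Conv Y$ meets the integer box $\omega-\Conv C$, and hence so does $Y$. It follows that $\omega\in Y+C$. Apply Fact~\ref{fac:eed}.
\end{proof}

The next lemma is standard \citep{ms,bk}.

\begin{lemma}\label{lem:hole}
If $\omega\in\sum_jX^j$ lies in the convex hull of $\sum_jD^j(p;u^j)$ but not in the set itself, then there are endowments with total $\omega$ for which no equilibrium exists.
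\end{lemma}

\begin{proof}
Write $\omega=\sum_j\E\xi^j$ for lotteries $\xi^j$ on $D^j(p;u^j)$. Suppose that $\omega=\sum_jx^j$ with $x^j\in D^j(p';u^j)$ for some $p'$. Optimality at $p'$ gives $\sum_jV^j(x^j;u^j)\ge\sum_j\E V^j(\xi^j;u^j)$. Subtracting $p\cdot\omega$ from both sides shows that every $x^j$ is also optimal at $p$, a contradiction. Apply Fact~\ref{fac:eed}.
\end{proof}

\begin{lemma}\label{lem:fail}
If $(Z,y)$ does not clear, then $\Conv Z$ has a face $F$ with the following property. Whenever a profile satisfies $\sum_jD^j(p;u^j)=y(Z\cap F)$ for some $p$ and $(u^j)$, there are a seller with values in $p-\{0,1\}^I$ and endowments for which no equilibrium exists.
\end{lemma}

\begin{proof}
Take $F,R,i,v,v'$ from Lemma~\ref{lem:gap}, and let $z=v+(v'-v)/y_i(v'-v)$. Then $z\notin Z$, and $z$ is the only point of $F$ with $y_R=y_R(v)$ and $y_i=y_i(v)+1$. Also $\|y(z-v)\|_\infty=1$.

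Give the seller values $s_l=p_l-1$ for $l\in R\cup\{i\}$ and $s_l=p_l$ otherwise. At $p$, she demands
\[
C=\{x\in\{0,1\}^I:x_l=0\text{ for }l\in R\cup\{i\}\}.
\]
Let $w^0_l=1$ if $y_l(z-v)>0$ and $w^0_l=0$ otherwise, and put $\omega=y(v)+w^0$. This total is feasible, because $y(v)$ is a sum of demanded bundles. The vector $\omega-y(z)=w^0-y(z-v)$ lies in $[0,1]^I$ and vanishes on $R\cup\{i\}$. So $\omega$ lies in the convex hull of $y(Z\cap F)+C$. It does not lie in that set, since the corresponding point of $Z\cap F$ would have to be $z$. Apply Lemma~\ref{lem:hole} to the economy with the seller.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unit}}

Fix a Hicksian valuation $V$ with demand $D$. An edge of the convex hull of a set of 0--1 vectors contains just two of them. By Fact~\ref{fac:sign}, unit consistency therefore fails exactly when, at some prices for items, demand is a pair $\{\bar x,\bar x'\}$ in which $\bar x'\ssm\bar x$ contains two units of one good.

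We use the following \emph{pricing device}. Let $K=\prod_i[l_i,h_i]\subseteq[0,M]^I$ be an integer box that meets $D(p)$. Price the first $l_i$ units of each good $i$ at $p_i-\varepsilon$, the units after the $h_i$th at $p_i+\varepsilon$, and the others at $p_i$. For small $\varepsilon>0$, a set of items is demanded if and only if it has all the discounted units, has no surcharged unit, and has its quantity vector in $D(p)$.

\paragraph*{The ``only if'' direction.}
Suppose that a demand set is not integrally convex. Apply Lemma~\ref{lem:gap} to it with $y=\mathrm{id}$, and let $D(p)$ be its face that corresponds to $F$. The smallest box $K$ containing $v$ and $v'$ meets $D(p)$ in just those two points. Each coordinate of $v$ and of $v'$ is at an end of $K$, so the pricing device makes exactly two sets of items demanded. They differ by $v'_i-v_i\ge2$ additional units of good $i$. So unit consistency fails.

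\paragraph*{The ``if'' direction.}
Suppose that all demand sets are integrally convex, but that a pair $\{\bar x,\bar x'\}$ as above is demanded, with two units of good $i$ in $\bar x'\ssm\bar x$. Let $x,x'$ be the quantity vectors. Let $C_l(t)$ be the cost of the $t$ cheapest units of good $l$, interpolated linearly between integers. Then $C(z)=\sum_lC_l(z_l)$ is convex. The demanded sets of items are the cheapest ways to buy the maximizers of $V-C$.

If $x=x'$, then the units of $i$ on which $\bar x$ and $\bar x'$ differ all have the same price. Swapping just one pair of them gives a third demanded set, which is impossible. So $x$ and $x'$ are the only two maximizers, and each has a unique cheapest set of items. These sets are nested good by good, so $x'_i-x_i\ge2$.

Let $z$ be the point between $x$ and $x'$ with $z_i=x_i+1$. Let $\widehat V$ be the concave envelope of $V$, and let $p$ be a supergradient at $z$. By integral convexity, $z$ is the mean of a lottery $\xi$ on $D(p)$ that is supported in the smallest integer box containing $z$. The function $C$ is affine on that box, and $\widehat V-C$ is concave. Hence
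\[
\E[V(\xi)-C(\xi)]=\widehat V(z)-C(z)\ge\max(V-C).
\]
So some maximizer has $i$th coordinate $x_i+1$, a contradiction.\qed

\medskip
It follows that under unit consistency every step $d$ of a marginal demand set lies in $\{-1,0,1\}^I$. Otherwise some coordinate would skip an integer along an edge, and the skipped point would be a vertex of a slice. If $B^j=\varnothing$, the edge is itself the convex hull of a demand set. Choose the sign of $d$ and a good $i$ so that $d_i=1$. Raising the price of $i$ slightly and then restoring it shows that $d$ is a price effect in JT's sense, as claimed in Section~\ref{sec:multi}.

\subsection{Proof of Proposition~\ref{prop:tu}}

The argument parallels Lemma 4 of JT. Let $S\subseteq\{-1,0,1\}^I$ be the union of a selection. If $S$ is totally unimodular, then so is its matrix of coefficients in any bundling, because pivoting preserves total unimodularity \citep[Chapter 19]{sch98}. A disagreement would give a $2\times2$ minor equal to $\pm2$, so there is none.

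Otherwise, take a smallest square submatrix $A$ with $|\det A|\ge2$. Its order $n$ is at least 2. It has a nonsingular submatrix $A_0$ of order $n-2$ (empty if $n=2$), and $\det A_0=\pm1$. Form a bundling from the members of $S$ that index the columns of $A_0$ and the unit vectors of the goods that do not index its rows. Let $i,k$ be the other two rows of $A$. The coefficients of the other two columns of $A$ on $e^i$ and $e^k$ form the Schur complement of $A_0$. Its entries are minors of $A$ of order $n-1$ up to sign, so they lie in $\{-1,0,1\}$. Its determinant is $\pm\det A$. Hence one of its columns is $\pm(1,1)$ and the other is $\pm(1,-1)$, which is a disagreement.\qed

\subsection{Proof of Theorems~\ref{thm:binary} and~\ref{thm:multi}}

It suffices to prove Theorem~\ref{thm:multi}. The following lemma explains why selections are enough.

\begin{lemma}\label{lem:path}
Let $D\subseteq\Z^I$ be finite, and suppose that each good in $B$ takes at most two values on $D$. For all $x,x'\in D$, there is a linearly independent set of steps of $D$ whose span contains $x'-x$, such that no good in $B$ is involved in two of them.
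\end{lemma}

\begin{proof}
Let $T=\{i\in B:x_i\ne x'_i\}$. We show by induction on $|T|$ that there is a spanning set of steps in which each good in $T$ is involved at most once and no good in $B\ssm T$ is involved. Dependent members can then be discarded.

Let $G$ be the face of $\Conv D$ on which the goods in $B\ssm T$ take their values at $x$. Let $H\subseteq G$ be the face on which all goods in $B$ do. The steps along edges of $H$ span its direction space and involve no good in $B$. If $T=\varnothing$, then $x'\in H$ and we are done.

Otherwise $H\ne G$. The graph of a polytope is connected, so some edge of $G$ joins a vertex $v\in H$ to a vertex $v'\notin H$. The goods of $B$ that this edge involves form a nonempty set $T'\subseteq T$. Since each takes only two values, $v'$ agrees with $x'$ on $T'$. Thus, within $B$, the points $v'$ and $x'$ differ exactly on $T\ssm T'$. Write
\[
x'-x=(v-x)+(v'-v)+(x'-v').
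\]
Use steps of $H$ for the first term, a step along the edge for the second, and the induction hypothesis for the third.
\end{proof}

Fix $p$ and $(u^j)$, and let $y(z)=\sum_jz^j$. Choose a marginal demand set $D^j$ for each agent. These sets are integrally convex by Proposition~\ref{prop:unit}. We claim that $(Z,y)$ clears, where $Z=\prod_jD^j$.

We use induction on the number of constraints in a slice. With no constraints there is nothing to prove. Let $z$ be a vertex of a slice with constraint set $R'=R\cup\{i\}$, where $i\notin R$. Let $Q$ be the slice obtained by dropping the constraint on $i$. The vertices of $Q$ lie in $Z$. So either $z\in Z$, or $z$ lies strictly between the endpoints $v,v'\in Z$ of an edge of $Q$. Suppose the latter.

Let $F=\prod_jF^j$ be the smallest face of $\Conv Z$ that contains $z$. It contains $v$ and $v'$. Since $z$ is in the relative interior of $F$ and is a vertex of its slice, $y_{R'}$ is injective on the direction space of $F$.

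Apply Lemma~\ref{lem:path} to $v^j,v'^j\in D^j\cap F^j$ with $B=B^j$. The resulting sets $S^j$ form a selection. Because $z-v$ is a multiple of $v'-v$, there are real numbers $\lambda^j_d$ with
\[
z^j-v^j=\sum_{d\in S^j}\lambda^j_d\,d\qquad\text{for all }j.
\]
Let $A$ be the matrix with a column $d_{R'}$ for each agent $j$ and each $d\in S^j$. Its columns are linearly independent, because each $S^j$ is a linearly independent subset of the direction space of $F^j$ and $y_{R'}$ is injective on the product of these spaces. By Proposition~\ref{prop:tu}, $A$ is totally unimodular. As $A\lambda=y_{R'}(z)-y_{R'}(v)$ is integral, so is $\lambda$. Hence each $z^j$ is an integer point of $\Conv D^j$, and so $z^j\in D^j$. This proves the claim.

Now let $z$ be a vertex of a slice of $(\prod_jD^j(p;u^j),y)$. By integral convexity, each $z^j$ lies in the convex hull of some marginal demand set $D^j$. Then $z$ is also a vertex of the corresponding slice of $(\prod_jD^j,y)$, so $z\in\prod_jD^j$ by the claim. Thus $(\prod_jD^j(p;u^j),y)$ clears. The theorem follows from (O2) and Lemma~\ref{lem:exist}.\qed

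\subsection{Proof of Theorem~\ref{thm:necc}}

\begin{lemma}\label{lem:cube}
For each $j$, let $S^j\subseteq\{-1,0,1\}^I$ be linearly independent, and let
\[
D^j=\Big\{x^j+\sum_{d\in S^j}t_d\,d: t_d\in\{0,\ldots,T^j_d\}\Big\}
\]
for some $x^j\in\Z^I$ and integers $T^j_d\ge1$. If $\bigcup_jS^j$ is not totally unimodular, then $(\prod_jD^j,y)$ does not clear.
\end{lemma}

\begin{proof}
Take a smallest square submatrix $A$ with $|\det A|\ge2$, and let $R$ be its set of rows. Assign each of its columns to one agent whose set contains it. Consider the face on which all other coefficients $t_d$ are zero. By Cramer's rule, the entries of $A^{-1}$ have absolute value at most $1/2$. Take a column of $A^{-1}$ and add 1 to each negative entry. The result $t$ has entries in $[0,1]$ and is not integral, while $At$ is integral. The point of the face with coefficients $t$ is the only one with its value of $y_R$, so it is a vertex of a slice. It is not in $\prod_jD^j$, since each $S^j$ is linearly independent.
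\end{proof}

Suppose that each $S^j$ is separable in $\cV^j$ but $\bigcup_jS^j$ is not totally unimodular. Choose $V^j\in\cV^j$ with a demand set $D^j$ that is a cube spanned by $S^j$. By Lemma~\ref{lem:cube}, the product of these sets does not clear. Let $F=\prod_jF^j$ be the face given by Lemma~\ref{lem:fail}. Each $D^j\cap F^j$ is the demand set of $V^j$ at some price vector $p^j$. Choose $p$ with $p\ge p^j$ for all $j$ and with all entries at least 1. The valuation $V^j(x)+(p-p^j)\cdot x$ lies in $\cV^j$ and has demand set $D^j\cap F^j$ at $p$. Lemma~\ref{lem:fail} now gives a seller with nonnegative values and endowments with no equilibrium, a contradiction. The last assertion of the theorem follows from Proposition~\ref{prop:tu}.\qed

\subsection{Proof of Proposition~\ref{prop:clear}}

\paragraph*{The ``if'' direction.}
Fix all agents but $j$ at vertices of their demand sets. By (O1) and (O3), $D^j(p;u^j)$ is integrally convex. So preferences are unit-consistent by Proposition~\ref{prop:unit}.

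Suppose that there is a conflict. The point $v+\frac12(r^++r^-)$ lies in the face $\Conv\prod_jF^j$, and its totals on $R\cup\{i,k\}$ are integers. The slice of the face with these totals is thus nonempty. A point of $\prod_jF^j$ in that slice would need integers with $\alpha+\beta=1$ and $\alpha-\beta=0$. There are none, contradicting (O1).

\paragraph*{The ``only if'' direction.}
Suppose that preferences are unit-consistent, but that $(Z,y)$ does not clear for $Z=\prod_jD^j(p;u^j)$. We construct a conflict. By Proposition~\ref{prop:unit}, $Z$ contains every integer point of its convex hull.

Choose a face $F$ of $\Conv Z$ of least dimension such that $(Z\cap F,y)$ does not clear. Let $z\notin Z$ be a vertex of a slice of $F$, with constraint set $R'$. By minimality, $z$ is in the relative interior of $F$. So $y_{R'}$ is injective on the direction space of $F$. After discarding redundant constraints, we can assume that it is bijective, so that $|R'|=\dim F$.

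Clearly $\dim F\neq0$. If $\dim F=1$, then only one agent's bundle varies on $F$. Her bundle in $z$ is then a vertex of a slice of her own demand set, and integral convexity gives $z\in Z$. So $\dim F\ge2$.

Choose distinct $i,k\in R'$ and put $R=R'\ssm\{i,k\}$. The set
\[
Q=\{z'\in F:y_R(z')=y_R(z)\}
\]
is a polygon, and $\varphi=(y_i,y_k)$ maps its direction space bijectively onto $\R^2$. Let $\Lambda$ be the group of integer vectors in that direction space.

Each side of $Q$ is a slice of a proper face of $F$, and proper faces clear. Hence the endpoints of the side lie in $Z$. So does each point of the side at which $y_l$ is an integer, for any $l\in\{i,k\}$ such that $y_l$ varies along the side. Take the $l$ that varies more, and move from an endpoint until $y_l$ has changed by one. This shows that every side of $Q$ is parallel to some $r\in\Lambda$ with $\varphi(r)\in\{-1,0,1\}^2\ssm\{0\}$.

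We must have $\varphi(\Lambda)\ne\Z^2$. Otherwise $z$ would differ from a vertex of $Q$ by an element of $\Lambda$, and so would lie in $Z$. Now two nonparallel vectors in $\{-1,0,1\}^2$ generate $\Z^2$ unless they are $\pm(1,1)$ and $\pm(1,-1)$. Therefore $Q$ is a parallelogram, and its sides are parallel to vectors $r^+,r^-\in\Lambda$ with $\varphi(r^\pm)=(1,\pm1)$. These two images generate a subgroup of index 2 in $\Z^2$, so $\Lambda=\Z r^++\Z r^-$.

Let $v$ be the vertex of $Q$ with the smallest $y_i$. The two sides at $v$ are positive integer multiples of $r^+$ and $r^-$. So $v+r^+$, $v+r^-$, and $v+r^++r^-$ are integer points of $Q$, and hence lie in $Z\cap F$. The set $Z\cap F$ is a product of faces of the demand sets. Conditions (i) and (ii) of Definition~\ref{def:conflict} therefore hold, and condition (iii) follows from the description of $\Lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

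Part (a) follows from Proposition~\ref{prop:clear}, (O2), and Lemma~\ref{lem:exist}.

For part (b), suppose that some profile in $\prod_j\cU^j$ is not unit-consistent or has a conflict. By Proposition~\ref{prop:clear}, some product $\prod_jD^j(p;u^j)$ does not clear. Let $\prod_jF^j$ be the face given by Lemma~\ref{lem:fail}. There are vectors $\eta^j$ such that $D^j(p;u^j)\cap F^j=D^j(p+t\eta^j;u^j)$ for all small $t>0$. Choose a vector $c$ with $c\ge\eta^j$ for all $j$, and put $q^j=t(c-\eta^j)\ge0$.

For small $t$, the utility function $U^j(x_0+q^j\cdot x,x)$ lies in $\cU^j$. Its Hicksian valuation is $V^j(x;u^j)+q^j\cdot x$, so its demand at the common price vector $p+tc$ is $D^j(p;u^j)\cap F^j$. By Lemma~\ref{lem:fail}, the perturbed profile does not guarantee equilibrium.

If the domains are closed under all shifts $q\ge0$, we can take $c$ so large that all entries of $p+tc$ are at least 1. The seller's values are then nonnegative.\qed

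\subsection{Proof of Theorem~\ref{thm:single}}

\paragraph*{Proof of part (a).}
The demand sets of an aggregate valuation are the sets $\sum_jD^j(p;u^j)$. By Proposition~\ref{prop:unit}, all aggregate valuations are unit-consistent if and only if all these sets are integrally convex. In that case Lemma~\ref{lem:exist} applies. If one such set $Z$ is not integrally convex, apply Lemma~\ref{lem:fail} to $(Z,\mathrm{id})$. The face $Z\cap F$ is aggregate demand at a nearby price vector, so the profile does not guarantee equilibrium.

\paragraph*{Proof of part (b).}
Each $V^j$ has finitely many demand sets, and adding a linear function does not change this collection. Consider a tuple of demand sets $D^j=D^j(p^j)$ such that $y$ is not injective on $\Conv\prod_jD^j$. There are vectors $\delta^j$ in their direction spaces, not all zero, with $\sum_j\delta^j=0$.

Suppose that the shifted agents demand these sets at a common price vector $p$. Then $(p-q^j-p^j)\cdot x$ is constant on $D^j$, so $(p-q^j-p^j)\cdot\delta^j=0$. Summing over $j$ gives
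\[
\sum_j(q^j+p^j)\cdot\delta^j=0,
\]
which confines $(q^j)$ to a hyperplane. Outside finitely many hyperplanes, therefore, $y$ is injective on the convex hull of the product of the demand sets at every price vector. By (O2) and (O3), that product clears if and only if aggregate demand is integrally convex. The result follows from part (a) and Propositions~\ref{prop:unit} and~\ref{prop:clear}.\qed

\subsection{Proof of Proposition~\ref{prop:cycle}}

\paragraph*{Sufficiency.}
Take $B^j=I$ for all $j$. By the pricing device, each marginal demand set is a translate of a demand set for items. By Fact~\ref{fac:sign}, if a price effect $d$ of agent $j$ involves distinct goods $i$ and $k$, they are joined by an edge of color $j$. It is a complement edge if $d_id_k>0$ and a substitute edge if $d_id_k<0$.

Suppose that the union of a selection is not totally unimodular. By the theorem of \citet{camion}, its matrix has a square submatrix with an even number of nonzero entries in each row and column, whose entries sum to 2 modulo 4. Join each row of this submatrix to the columns in which it is nonzero. The resulting bipartite graph splits into edge-disjoint cycles, each with an even sum of entries. One of them has sum 2 modulo 4.

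Each column on that cycle contributes $\pm2$ if its two entries have the same sign, and 0 otherwise. So the cycle gives an odd cycle of goods, where we color each column by an agent who selected it. Consecutive columns involve a common good and so have different colors. Thus the cycle is alternating. If there is no such cycle, Proposition~\ref{prop:tu} and Theorem~\ref{thm:multi} apply.

\paragraph*{Necessity.}
Fix an odd alternating cycle and let $M=1$. The edges of color $j$ on the cycle are disjoint. Let $V^j$ be the sum of $2x_ix_k$ over those that are complement edges and of $2\max\{x_i,x_k\}$ over those that are substitute edges. The graph of this profile is the cycle.

Price the goods on the cycle at 1 and all others at 0. On a complement edge, its agent demands both goods or neither. On a substitute edge, she demands either one. Randomizing equally on each edge uses one unit of each good on the cycle in expectation, and the other goods can be given to anyone. But in any demanded allocation, the number of units taken on the cycle has the parity of the number of substitute edges. This differs from the parity of the length of the cycle. By Lemma~\ref{lem:hole}, and since utility is quasilinear, no equilibrium exists.

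\paragraph*{Testing.}
We reduce to perfect matchings, in the manner of \citet{gsw}. For each good $i$ and color $j$, create adjacent vertices $(i,j)$ and $(i,j)'$. For each good $i$, add two adjacent vertices that are also adjacent to every $(i,j)'$. An edge of color $j$ between $i$ and $k$ becomes an edge between $(i,j)$ and $(k,j)$, marked red if it is a complement edge. Parallel edges can be removed by subdividing them twice.

At each good, a perfect matching uses either no edge of the original graph or two of different colors, and every such choice extends to a perfect matching. Perfect matchings thus describe the disjoint unions of alternating cycles. An odd alternating cycle exists if and only if some perfect matching has an odd number of red edges. This can be decided in polynomial time \citep[Theorem 19]{esw}.\qed

\end{document}
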